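# Sharp bounds on the activation parameters of the fast relaxation in metallic glasses from the shift and curvature of the internal friction peak

Claude

*Autonomous unpublished manuscript*

## Abstract

The activation enthalpy and entropy of the fast relaxation in metallic glasses (MGs) have been determined from the frequency shift of an internal friction (IF) peak, assuming a single relaxation time. We remove this assumption and allow any unimodal spectrum of barriers.

We derive an exact expression for the error of the peak-shift method and bound it on both sides, in closed form, by the measurable curvature of the peak. The bounds hold at finite barrier height and are the best possible, up to a correction below 0.5% in the peak width. For high barriers, the largest error grows as the 4/3 power of the peak broadening. It grows only logarithmically for log-concave spectra and is unbounded for bimodal ones.

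The bounds are applied to the published central values for four MGs. No unimodal spectrum reproduces these values with zero activation entropy unless the top of the peak is at least 5 to 14 times broader than that of a Debye peak, depending on the glass. For a broadening of up to three, the systematic error is at most $2.9k_B$ in the entropy and 0.12 eV in the enthalpy.

**Keywords:** metallic glasses, internal friction, activation entropy, activation energy spectrum, elastic dipoles

## 1. Introduction

The usual way to find the activation parameters of an anelastic relaxation is to follow the temperature $T_{max}$ of its internal friction (IF) peak as the frequency $f=\omega/2\pi$ changes. One sets $\omega\tau=1$ at the peak and fits the relaxation time $\tau$ by the Arrhenius law [1]. In metallic glasses (MGs), the low-temperature $\beta'$- and $\gamma$-relaxations have been characterized by such frequency shifts. At low frequencies they appear at about 150–250 K, with activation energies of 0.3–0.6 eV [2–4].

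Afonin et al. [5] found IF peaks near 400–500 K in twelve MGs at 0.4–1.7 MHz. They identified them with these relaxations and attributed them to the re-orientation of interstitial-type elastic dipoles. For four glasses they measured the peak shift and corrected it for the temperature dependence of the shear modulus [6]. This gave activation enthalpies of 0.62–1.08 eV and activation entropies of about $(4\text{–}15)k_B$. Cui et al. [7] recently used the latter values as a reference for the activation entropy of structural relaxation, which they estimated from creep data.

The analysis in Ref. [5] assigns one relaxation time to each peak, whereas barriers in a glass are distributed [8,9]. The maximum of a sum of Debye peaks need not belong to the same defects at different frequencies. Its drift through the spectrum changes the Arrhenius slope and can imitate an activation entropy.

Distributed barriers are commonly treated in one of three ways. The first is to postulate a form of the distribution, such as the lognormal, box or Fuoss–Kirkwood form [1,10]; the underlying statistics are discussed in Ref. [11]. The second is to take the spectrum so broad and smooth that the Debye function acts as a delta function, which restores the Arrhenius law for the peak [12]. The third is numerical inversion of broadband data. Pelster et al. [13] did this with almost eight decades of frequency, while about half a decade is available for the megahertz peaks. We know of no bound on the error of the peak-shift method that is independent of the shape of the spectrum.

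In this work, we find the best possible bound of this kind for unimodal spectra and apply it to the fast relaxation. The only additional input is the curvature of the IF curve at its maximum. No new measurements are reported, and all numbers follow from closed formulas and the tables of Ref. [5].

## 2. Model

As in Ref. [5], independent dipoles jump between equivalent orientations, and their barriers are proportional to the shear modulus $G(T)$. They share an attempt frequency $\nu$ and an activation entropy $\Delta S$. A dipole whose barrier is $E$ at $G=G_0$ has the relaxation time

$$\tau=\nu^{-1}\exp\left(\frac{E}{\theta}-\frac{\Delta S}{k_B}\right),\qquad \theta=k_BT\,\frac{G_0}{G(T)}. \tag{1}$$

We take $G_0$ to be the modulus at the peak under study. The relaxation strength of elastic dipoles is proportional to $G/T$ [1]. For weak damping, the IF $I\equiv Q^{-1}$ is therefore

$$I=\frac1\theta\int_0^\infty g(E)\,\mathrm{sech}\left(\frac E\theta-L\right)dE,\qquad L=\ln\frac\nu\omega+\frac{\Delta S}{k_B}. \tag{2}$$

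Here $g\ge0$ is the barrier spectrum weighted by the dipole strength. We assume only that $g$ is bounded and *unimodal*, i.e. non-decreasing up to some energy and non-increasing above it. It may have any width, skewness, steps or plateaus, and a single barrier is a limiting case. We also assume $L\ge10$. At 0.6 MHz this holds whenever $\nu e^{\Delta S/k_B}\ge10^{11}$ s$^{-1}$.

Consider a maximum of $I(T)$ with non-zero curvature,

$$I(T)=I(T_{max})\left[1-\frac{(T-T_{max})^2}{2\delta^2}+\dots\right].$$

An experiment gives the width $\delta$ of its top, the apparent enthalpy $\Delta H^*=-d\ln\omega/d(1/k_BT_{max})$, and the modulus slope $\gamma=-d\ln G/d\ln T\ge 0$. From these we form

$$h=\frac{\Delta H^*}{(1+\gamma)k_BT_{max}},\qquad b=\frac{\Delta H^*\,\delta}{k_BT_{max}^2}. \tag{3}$$

We call $b$ the *broadening*. For a Debye peak $b=1+O(h^{-2})$.

The single-time analysis with the modulus correction, Eqs. (5) and (6) of Ref. [5], amounts to the estimates

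$$\Delta H_D=hk_BT_{max},\qquad \Delta S_D/k_B=h-\ln(\nu/\omega). \tag{4}$$

The defects that actually satisfy $\omega\tau=1$ at $T_{max}$ have the barrier $\Delta H=Lk_BT_{max}$, which we call the true activation enthalpy. Both errors are thus given by one number,

$$\sigma\equiv h-L=\frac{\Delta S_D-\Delta S}{k_B}=\frac{\Delta H_D-\Delta H}{k_BT_{max}}. \tag{5}$$

## 3. Results

### 3.1. Exact error of the peak-shift method

Put

$$t=E/\theta,\qquad u=t-L,\qquad z=\tanh u,\qquad J=t\,\mathrm{sech}\,u,\qquad x=\ln\theta .$$

At the peak we regard $g$ as a function of $u$. Primes denote derivatives with respect to the argument, and integrals run over $u>-L$ unless indicated otherwise.

Differentiating Eq. (2) and integrating by parts gives

$$I_x=-\int gJ'\,du=\int J\,dg .$$

We introduce the partial integral

$$R(u)=\int_{-L}^uJ\,dg. \tag{6}$$

It starts from zero, does not decrease up to the mode of $g$, and does not increase beyond it. At the peak $R(\infty)=I_x=0$. Hence $R\ge0$ everywhere.

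At fixed $E$ one has $\partial_LJ=zJ$ and $\partial_xJ=(tz-1)J$. At the peak, another integration by parts gives

$$I_{xL}=\int z\,dR=-D,\qquad I_{xx}=\int(L+u)z\,dR=-D\,(L+\langle y\rangle), \tag{7}$$

where

$$D=\int R\,\mathrm{sech}^2u\,du,\qquad \langle F\rangle=\frac1D\int FR\,\mathrm{sech}^2u\,du,\qquad y(u)=u+\sinh u\cosh u .$$

Since $I_{xx}\neq0$, the function $R$ does not vanish identically. Thus $D>0$, and $\langle\cdot\rangle$ is an average over a probability distribution.

Along the line of maxima $I_{xx}\,dx+I_{xL}\,dL=0$. Also $dx=(1+\gamma)\,d\ln T$ and $dL=-d\ln\omega$, so that $h=-dL/dx=I_{xx}/I_{xL}$. With Eqs. (3) and (7) this yields

$$\sigma=\langle y\rangle,\qquad b^2=hI/D. \tag{8}$$

These relations are exact for any width of the spectrum.

### 3.2. Bounds on the error

The function $y$ is odd and increasing, with $y'=2\cosh^2u$. We can therefore describe the error by a parameter $a$:

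$$\sigma=a+\sinh a\cosh a,\qquad t_a\equiv L+a=h-\sinh a\cosh a. \tag{9}$$

Let $\varphi(u)=2\arctan e^u$ and $\psi(u)=\varphi(u)\cosh u$. Then

$$\varphi'=\mathrm{sech}\,u,\qquad \psi'=1+z\psi,\qquad \psi''=\psi+z .$$

Define

$$W_\pm(a)=\frac{h\cosh^2a}{t_a}\left[\psi'(\pm a)\mp\frac{\psi(\pm a)}{t_a}\right]. \tag{10}$$

Our main result is as follows. *For every unimodal spectrum and every $L\ge10$,*

$$(1+\varepsilon)\,b^2\ge W_+(a)\quad\text{if } a\ge0,\qquad\qquad b^2\ge W_-(a)\quad\text{if } a\le0.3, \tag{11}$$

*where $\varepsilon=1.3e^{-L/2}<0.009$.*

The right-hand sides depend only on $\sigma$ and the measured $h$. Equation (11) thus gives the least broadening that must accompany a given error.

The proof uses the supporting-line method of classical moment problems [14]. We bound the peak height from below by the average of an explicit function, and then show that this function lies above its tangent when plotted against $y$.

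*i) Lower bounds on the peak height.* Put $u_1=-L/2$ and $A_-=\psi(-u)/t$. Let $A_+=\psi(u)/t$ for $u\ge u_1$, continued as a constant for $u<u_1$. The products $A_\pm J$ are bounded, and $R/J\to0$ at both ends of the range. Hence integration of $RA_\pm'$ by parts produces no boundary terms.

Since $A_-J=\varphi(-u)$,

$$-\int RA_-'\,du=\int\varphi(-u)\,dg=I-\varphi(L)\,g|_{E\to0}\le I. \tag{12}$$

For $A_+$, let $M(u)=\int_{-L}^ugJ'\,du$. Since $A_+J=\varphi(u)$ for $u\ge u_1$,

$$\int RA_+'\,du=\int g\,(A_+J)'\,du-\pi g|_{E\to\infty}\le I+\varphi(u_1)\frac{M(u_1)}{J(u_1)}. \tag{13}$$

To estimate the last term, note that $R=Jg-M\ge0$ and that $J'>0$ for $u\le0$. In that range $(M/J)'=J'R/J^2\ge0$. Consequently,

$$g\ge M/J\ge M(u_1)/J(u_1)\qquad\text{for } u_1\le u\le0 .$$

Integrating this inequality with the weight $\mathrm{sech}\,u$ gives

$$I\ge\left[\frac\pi2-\varphi(u_1)\right]\frac{M(u_1)}{J(u_1)} .$$

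Because $\varphi(u_1)\le2e^{-L/2}$, the last term of Eq. (13) is at most $\varepsilon I$.

Now set $q_\pm=\pm A_\pm'\cosh^2u$, so that $W_\pm(a)=hq_\pm(a)$ in the ranges of Eq. (11). Equations (8), (12) and (13) give

$$h\langle q_+\rangle\le(1+\varepsilon)b^2,\qquad h\langle q_-\rangle\le b^2. \tag{14}$$

It remains to prove that $\langle q_\pm\rangle\ge q_\pm(a)$.

*ii) Auxiliary functions.* The derivatives of $q_\pm$ contain

$$U=\psi''+2z\psi'=(1+2z^2)\psi+3z,\qquad V=2\psi'+2z\psi=2+4z\psi .$$

In the variable $\xi=(1+z)/2$, the equation $\psi'=1+z\psi$ gives

$$\psi=\sum_{n\ge0}c_n\xi^n,\qquad c_0=1,\qquad c_n=\frac{2n}{2n+1}\,c_{n-1}.$$

Substitution yields

$$U=\sum_{n\ge2}\left[3c_n+8(c_{n-2}-c_{n-1})\right]\xi^n,\qquad V=-2+4\sum_{n\ge1}(2c_{n-1}-c_n)\,\xi^n .$$

The $c_n$ are positive and decreasing, so all coefficients in these sums are positive. Hence $\psi$, $U$, $U/\xi^2$ and $V$ increase with $u$. At $u=0$ one has $\psi=U=\pi/2$ and $V=2$. It follows that for $u\le0$

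$$\psi\le\frac\pi2,\qquad 0<U\le\frac\pi2(1-|z|)^2,\qquad -V\le\min\{2,\;2\pi|z|-2\}. \tag{15}$$

We shall also use that $\psi\ge1$ everywhere and $\psi<2$ for $z\le1/4$.

*iii) The first inequality.* For $u>u_1$ we have $q_+'=B_+\cosh^2u$, where

$$B_+=wU-w^2V+2w^3\psi,\qquad w=1/(L+u).$$

Write $w_0=1/L\le0.1$. Then

$$B_+(0)=w_0\left(\frac\pi2-2w_0+\pi w_0^2\right)>1.37w_0 .$$

We show that $B_+$ increases for $u\ge0$ and does not exceed $B_+(0)$ for $u_1<u\le0$.

For $u\ge0$,

$$B_+'/w=U'-w(U+V')+2w^2(V+\psi')-6w^3\psi ,$$

where

$$U'=3+\mathrm{sech}^2u+z\psi(3+2\,\mathrm{sech}^2u)\ge3+3z\psi,\qquad U+V'=7z+(5+2z^2)\psi\le7+7\psi .$$

Therefore $B_+'/w\ge2.3+(3z-0.706)\psi$. This is positive for $z\ge1/4$. It is also positive for $z<1/4$, where $\psi<2$.

For $-1\le u\le0$ one has $|u|\le1.32|z|$. Hence $w_0\le w\le w_0(1+0.15|z|)$, and also $w\le w_0/0.9$. By Eq. (15), the three terms of $B_+$ satisfy

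$$wU\le\frac\pi2w_0(1-|z|),\qquad -w^2V\le-2w_0^2+0.78|z|w_0,\qquad 2w^3\psi\le\pi w_0^3+0.02|z|w_0 .$$

Their sum is at most $B_+(0)$.

For $u_1<u\le-1$ one has $w\le2w_0$ and $(1-|z|)^2<0.057$. Equation (15) then gives

$$B_+\le w_0(0.18+8w_0+8\pi w_0^2)<1.24w_0<B_+(0).$$

Now take $a\ge0$ and consider

$$\Phi(u)=q_+(u)-\tfrac12B_+(a)\,y(u).$$

For $u>u_1$, its derivative $[B_+(u)-B_+(a)]\cosh^2u$ is non-positive to the left of $a$ and non-negative to the right. For $u<u_1$ we have $q_+=0$ and $y<-5$, so that

$$\Phi(u)>2.5B_+(0)>w_0>q_+(0)=\Phi(0)\ge\Phi(a).$$

Thus $\Phi\ge\Phi(a)$ everywhere. Averaging this inequality and using $\langle y\rangle=y(a)$ gives $\langle q_+\rangle\ge q_+(a)$.

*iv) The second inequality.* In the variable $v=-u<L$ we have $dq_-/dv=B_-\cosh^2v$, where

$$B_-=wU(v)+w^2V(v)+2w^3\psi(v),\qquad w=1/(L-v).$$

Let $v_0$ be the zero of $V$. By Eq. (15), $V(-0.3)>0$, so $v_0<-0.3$. For $v\ge v_0$, all factors in $B_-$ are non-negative and increasing, and $B_-$ increases. For $v<v_0$,

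$$B_-(v)\le wU+2w^3\psi\le B_-(v_0).$$

Hence, for $a\le0.3$, the function $q_--\tfrac12B_-(-a)\,y(v)$ has its global minimum at $v=-a$. Averaging gives $\langle q_-\rangle\ge q_-(a)$. Together with Eq. (14), this completes the proof of Eq. (11).

### 3.3. Sharpness and size of the bounds

For given $L$ and $a$ with $h>0$, put $p=\tanh a-1/t_a$. Consider a spectrum consisting of a line of unit weight at $u=a$ and an adjoining plateau of height $|p|$. The plateau occupies $u<a$ if $p\ge0$, and $u>a$ if $p\le0$. The first case implies $a>0$, and the second implies $a<0.11$.

Since $J'(a)=-pJ(a)$, the peak condition $\int gJ'\,du=0$ holds. Moreover, $R=Jg-M$ vanishes except for a line of weight $J(a)$ at $u=a$. Hence $\sigma=y(a)$ and $D=J(a)\,\mathrm{sech}^2a$. The peak height is

$$I=\mathrm{sech}\,a+p\,[\varphi(a)-\varphi(-L)]\quad(p\ge0),\qquad I=\mathrm{sech}\,a-p\,\varphi(-a)\quad(p\le0).$$

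Equation (8) gives $b^2\le W_+(a)$ in the first case and $b^2=W_-(a)$ in the second.

These spectra are limits of bounded, integrable unimodal spectra: one replaces the line by a narrow box and cuts off the plateau far away. The maximum is non-degenerate, so $h$ and $b$ converge in this limit. Thus, for every value of the error, Eq. (11) is the best possible bound apart from the factor $1+\varepsilon$. This factor changes $b$ by less than 0.5%.

To turn Eq. (11) into an interval for $\sigma$, we check that $W_\pm$ grow with $|a|$ at fixed $h$. Write $t=t_a$. For $a\ge0$ we have $t\ge10$ and

$$\frac{dW_+}{da}=h\cosh^2a\left[\frac Ut-\frac{1+3z\psi}{t^2}+\cosh2a\left(\frac{\psi'}{t^2}-\frac{2\psi}{t^3}\right)\right]>0,$$

because $tU\ge10\psi>1+3z\psi$ and $t\psi'\ge10+10z\psi>2\psi$.

For $v=-a\ge0$, evaluate all functions at $v$ and use $\cosh2v=1+2z(t-h)\le1+2zt$. This gives

$$\frac{dW_-}{dv}=h\cosh^2v\left[\frac Ut+\frac{1+3z\psi}{t^2}-\cosh2v\left(\frac{\psi'}{t^2}+\frac{2\psi}{t^3}\right)\right]\ge\frac{h\cosh^2v}{t}\left[\psi+z-\frac{2z\psi}{t}-\frac{2\psi}{t^2}\right],$$

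which is positive whenever $h\ge3$. An upper limit on $b$ therefore bounds $\sigma$ on both sides. Table 1 lists typical values.

**Table 1.** Least broadening $\sqrt{W_\pm}$ needed to produce an error $\sigma$, from Eqs. (9) and (10).

| $\lvert a\rvert$ | $\lvert\sigma\rvert$ | $\sigma>0$, $h=20$ | $\sigma<0$, $h=20$ | $h\to\infty$ |
|---|---|---|---|---|
| 0.25 | 0.51 | 1.21 | 1.28 | 1.25 |
| 0.50 | 1.09 | 1.60 | 1.64 | 1.62 |
| 0.70 | 1.65 | 2.05 | 2.06 | 2.06 |
| 1.00 | 2.81 | 3.09 | 2.97 | 3.03 |
| 1.25 | 4.28 | 4.51 | 4.07 | 4.28 |
| 1.50 | 6.51 | 6.84 | 5.57 | 6.11 |

For $h\to\infty$, both bounds reduce to $b^2\ge\psi'(|a|)\cosh^2a$. The largest error then behaves as

$$|\sigma|_{max}\simeq\frac8\pi(b-1)\quad(b\to1),\qquad |\sigma|_{max}\simeq\left(\frac{b^2}{\pi}\right)^{2/3}\quad(b\to\infty). \tag{16}$$

### 3.4. Other classes of spectra

The role of unimodality is seen most easily in the high-barrier limit, $L\to\infty$ with $g(u)$ fixed. This limit is used throughout the present subsection. Let an overbar denote the average with the weight $g\,\mathrm{sech}\,u$. Moving the derivatives off $g$ in the peak condition and in Eq. (7), and keeping the leading order in $L$, we obtain for any spectrum

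$$\bar z=0,\qquad b^{-2}=1-2\,\overline{z^2},\qquad \sigma=b^2\,\bar n,\qquad n=u(1-2z^2). \tag{17}$$

*For bimodal spectra no bound exists.* Take two lines at $u=-X$ and $u=u_0$. Let their weights in this average be $m<1/3$ and $1-m$, with $(1-m)\tanh u_0=m\tanh X$. As $X\to\infty$, $b^2$ tends to $(1-m)/(1-3m)$, which can be any number above unity. At the same time $\sigma\simeq b^2mX\to\infty$. The mirror spectrum gives $\sigma\to-\infty$. Physically, the distant line represents the flank of another, much stronger peak.

*For log-concave spectra the bound is logarithmic.* This class, defined by the concavity of $\ln g$, contains the Gaussian, box and exponential spectra. We claim that its largest error at given $b$ is attained by a truncated exponential, $g_*\propto e^{\lambda u}$ for $u<c$ and $g_*=0$ for $u>c$.

For each $\lambda>0$, the condition $\bar z=0$ fixes $c>0$. Integration by parts gives

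$$e^{\lambda c}\,\mathrm{sech}\,c=\lambda\int_{-\infty}^ce^{\lambda u}\,\mathrm{sech}\,u\,du,\qquad b^{-2}=\lambda\tanh c,\qquad \sigma_*=c-\frac{\overline{uz}}{\tanh c}. \tag{18}$$

As $\lambda$ runs from $\infty$ to 0, $b$ takes every value above unity. Any log-concave $g$ can therefore be matched by a $g_*$ with the same integrals of $1$, $z$ and $z^2$ against $\mathrm{sech}\,u$.

Suppose $g\ne g_*$. For $u<c$ the function $\ln(g/g_*)$ is concave, and for $u>c$ one has $g\ge g_*$. So $g-g_*$ changes sign at most three times, in the order $-,+,-,+$. Fewer changes are impossible, because a polynomial in $z$ of degree at most two with the same signs would have a positive integral against $(g-g_*)\,\mathrm{sech}\,u$.

Next,

$$n=z+\sum_{k\ge1}\left(\frac1{2k+1}-\frac2{2k-1}\right)z^{2k+1},$$

so that $d^3n/dz^3<0$. Subtracting from $n$ its quadratic interpolant at the three crossing points leaves a function with the signs $+,-,+,-$. Hence $\int(g-g_*)\,n\,\mathrm{sech}\,u\,du\le0$, i.e. $\sigma\le\sigma_*$. Reflection of the spectrum gives $\sigma\ge-\sigma_*$.

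For $\lambda\to0$, Eq. (18) gives $2e^{-c}\simeq\pi\lambda$ and $\overline{uz}\to1$. The sharp bound for broad log-concave spectra is thus

$$|\sigma|_{max}=2\ln b-1-\ln(\pi/2)+o(1). \tag{19}$$

## 4. Discussion

### 4.1. Activation parameters of the fast relaxation

Table 2 lists the four glasses whose peak shift was measured in Ref. [5]. We take the fitted Arrhenius slope as the local slope at the tabulated peak, and adopt $\ln(\nu/\mathrm{s}^{-1})=28.5$ from that work.

For consistency, $\Delta S_D$ is recalculated from Eq. (4). The values printed in Ref. [5] are $14.8\pm5.5$, $5.2\pm2.8$, $6.3\pm2.4$ and $3.6\pm2.1$, and they agree with Table 2 within these errors. All bounds below refer to the central values. The statistical errors must be added to them.

**Table 2.** Data of Ref. [5] ($T_{max}$, $f$, $\Delta H^*$, $\Delta H_D$), the resulting $h$ and $\Delta S_D$, and the least broadening $b_0$ and width $\delta_0$ compatible with $\Delta S\le0$.

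| No | Composition (at.%) | $T_{max}$ (K) | $f$ (kHz) | $\Delta H^*$ (eV) | $\Delta H_D$ (eV) | $h$ | $\Delta S_D/k_B$ | $b_0$ | $\delta_0$ (K) |
|---|---|---|---|---|---|---|---|---|---|
| 1 | Zr₄₆Cu₄₅Al₇Ti₂ | 470 | 456 | 1.23 | 1.08 | 26.7 | 13.0 | 13.8 | 213 |
| 2 | Zr₃₁Ti₂₇Be₂₆Cu₁₀Ni₆ | 401 | 615 | 0.74 | 0.67 | 19.4 | 6.1 | 6.3 | 118 |
| 3 | Ti₃₂.₈Zr₃₀.₂Be₂₂.₇Cu₉Ni₆.₃ | 373 | 546 | 0.71 | 0.63 | 19.6 | 6.1 | 6.4 | 108 |
| 4 | Ti₂₀Zr₂₀Hf₂₀Be₂₀Ni₂₀ | 392 | 530 | 0.69 | 0.62 | 18.4 | 4.9 | 5.1 | 97 |

We first ask whether the reported entropy could be produced entirely by the barrier spectrum. This requires $\sigma\ge\Delta S_D/k_B$, and Eq. (11) then demands $b\ge b_0$. The top of the peak would have to be very flat: even at $\delta=97$ K, the osculating parabola falls by less than 5% within $\pm30$ K of the maximum. If $\delta<\delta_0$, the activation entropy is positive for every unimodal spectrum.

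The widths $\delta$ are not tabulated in Ref. [5], and we have not extracted them from its figures. They can be obtained from the existing IF curves without further measurements. To show the accuracy that results, we take $b\le3$ as an example.

For all four glasses, $W_+>9.3$ at $\sigma=2.8$ and $W_->9.1$ at $\sigma=-2.9$. Hence

$$-2.9\le\sigma\le2.8\qquad\text{for } b\le3. \tag{20}$$

The corresponding intervals are given in Table 3. At this broadening, the worst systematic error is comparable to the statistical error for glasses 2–4 and about half of it for glass 1. A more precise Arrhenius slope alone would not reduce it, since the bounds are attained.

**Table 3.** Intervals containing the true activation parameters for every unimodal spectrum with $b\le3$. The temperature $T_1$ is given by Eq. (21).

| No | $\delta$ at $b=3$ (K) | $\Delta H$ (eV) | $\Delta S/k_B$ | $T_1$ at $\sigma=0$ (K) | $T_1$ (K) |
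|---|---|---|---|---|---|
| 1 | 46 | 0.97–1.20 | 10.2–15.9 | 329 | 318–339 |
| 2 | 56 | 0.57–0.77 | 3.3–9.0 | 247 | 232–260 |
| 3 | 51 | 0.54–0.72 | 3.3–9.0 | 233 | 220–245 |
| 4 | 58 | 0.53–0.72 | 2.1–7.8 | 238 | 223–252 |

### 4.2. Comparison with low-frequency data

The defects that satisfy $\omega\tau=1$ at the megahertz peak satisfy the same condition at $f_1=1$ Hz when $E/\theta=L+\ln(f/f_1)$. If $G(T)$ is continued linearly to lower temperatures, this occurs at the temperature $T_1$ given by

$$\frac{T_{max}}{T_1}=1+\frac{\ln(f/f_1)}{(1+\gamma)(h-\sigma)},\qquad 1+\gamma=\frac{\Delta H^*}{\Delta H_D}. \tag{21}$$

At $\sigma=0$ this is the usual Arrhenius extrapolation. It reproduces the values of Ref. [5] for glasses 1–3 within about 1 K. For glass 4 it gives 238 K instead of the printed 249 K.

Since $T_1$ is monotonic in $\sigma$, the bounds carry over directly (Table 3). For glasses 2–4, $T_1$ stays near the upper end of the $\beta'/\gamma$ range for all unimodal spectra with $b\le3$. The assignment made in Ref. [5] is therefore insensitive to the shape of the spectrum for these glasses. For glass 1, $T_1$ remains almost 70 K or more above that range, so such a spectrum cannot account for the difference.

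Note that $T_1$ refers to a fixed group of defects. The maximum of the whole IF curve at 1 Hz may belong to a different group, and we have not bounded its position.

### 4.3. Range of validity

The bounds rely on the model of Section 2. They do not cover dipoles with unequal well depths or a spread of activation entropies, and $\Delta S$ retains the uncertainty of the chosen $\ln\nu$.

A temperature-independent background is harmless. It is equivalent to adding a constant to $g$, which only increases $b$. A temperature-dependent background, such as the onset of the $\alpha$-relaxation, must be subtracted first, as the bimodal example of Section 3.4 shows.

The derivation does not use the microscopic nature of the defect. It applies equally to dielectric and magnetic loss peaks of the form (2), including the determination of the attempt time of non-interacting magnetic nanoparticles [12].

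## 5. Conclusions

We extended the determination of activation parameters from the shift of an IF peak from a single relaxation time to an arbitrary unimodal spectrum of barriers. The errors of the conventional enthalpy and entropy are governed by one quantity, which is given exactly by Eq. (8) and bounded through the peak curvature by Eq. (11). The worst case is a line adjoining a plateau, and the bounds cannot be improved by more than 0.5% in the peak width.

In the high-barrier limit, the largest error grows as $b^{4/3}$ for unimodal spectra and as $2\ln b$ for log-concave spectra. For bimodal spectra it is unbounded.

For the published central values on the fast relaxation in four MGs, a unimodal spectrum cannot imitate the reported activation entropies unless the width $\delta$ of the peak top exceeds 97–213 K, depending on the glass. If the broadening is at most three, the single-time values are correct to within $2.9k_B$ and 0.12 eV, apart from statistical errors.
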